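\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\hh}{\hat{h}_{D,f}}

\title{Positivity of Canonical Heights for Nef Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of positive dimension over $\Qbar$ and $f:X\to X$ be a surjective morphism. We denote by $\delta_f$ the spectral radius of $f^*$ on $N^1(X)_{\mathbb{R}}$, and we fix a Weil height $h_X\geq 1$ associated to an ample divisor. Suppose that an $\mathbb{R}$-Cartier divisor $D$ satisfies
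\begin{equation*}
f^*D\equiv\beta D\qquad\text{with}\qquad \beta>\sqrt{\delta_f}. \tag{$\star$}
\end{equation*}
Kawaguchi and Silverman \cite[Theorem 5]{KS1} proved that the \emph{canonical height}
$$\hh(P):=\lim_{n\to\infty}\frac{1}{\beta^n}h_D(f^n(P))$$
exists for every $P\in X(\Qbar)$, and that $\hh=h_D+O(\sqrt{h_X})$. If $\delta_f>1$ then $(\star)$ always has a non-zero nef solution, but it need not have an ample one.

Canonical heights of nef divisors are much less understood than those of ample divisors (see \cite{KS2} and \cite[\S16]{Survey}). The first question one meets is that of their sign. Nefness gives $h_D\geq-\epsilon h_X-C_\epsilon$ for every $\epsilon>0$ (see \cite{Lee}). However, $h_X(f^n(P))$ may grow exponentially faster than $\beta^n$, and then this inequality says nothing about the limit. Non-negativity is known for ample divisors \cite{CS, KS1}, for isogenies of abelian varieties \cite{KS2}, and for leading classes of the form $\lim\delta_f^{-n}(f^n)^*H$ with $H$ ample, such as those of surface automorphisms \cite{Ka}. To our knowledge the general case has been open. We settle it.

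\begin{thm}\label{main}
Let $X$ and $f$ be as above and $D$ be a nef $\mathbb{R}$-Cartier divisor satisfying $(\star)$. Then $\hh(P)\geq0$ for every $P\in X(\Qbar)$.
\end{thm}

\noindent In particular, $h_D\geq-C\sqrt{h_X}$ on all of $X(\Qbar)$. If $(\star)$ holds up to $\mathbb{R}$-linear equivalence then $\hh=h_D+O(1)$, so $h_D$ is bounded from below. Here $D$ is not assumed to be semiample, or even effective.

Theorem \ref{main} follows from an estimate in which $D$ is unrelated to $f$. A classical inequality of N\'eron states that $|h_D|\leq C\sqrt{h_X}$ when $D$ is numerically trivial (see \cite[Chapter 9]{BG}). Along orbits, its lower half extends to all nef divisors, up to a subexponential term.

\begin{thm}\label{orbit}
Let $f:X\to X$ be a morphism of a projective variety over $\Qbar$ and $D$ be any nef $\mathbb{R}$-Cartier divisor. For every $P\in X(\Qbar)$ and $\epsilon>0$ there is $C>0$ such that
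$$h_D(f^n(P))\geq-C\sqrt{h_X(f^n(P))}-Ce^{\epsilon n}\qquad\text{for all } n\geq0.$$
\end{thm}

The main step is the construction of sections of small height in classes which approach the nef boundary. Standard metrics and the height $h(s)$ of a section are defined in Section 2.

\begin{thm}\label{small}
Let $X$ be a normal, geometrically integral projective variety over a number field. Let $D=\sum_{i=1}^q\lambda_iD_i$ be nef, where the $D_i$ are line bundles and $\lambda_i>0$. There is an ample line bundle $A$ with the following property. For any standard metrics on $A,D_1,\dots,D_q$ there is $C>0$ such that, for every $m\geq1$, the line bundle
$$L_m:=A+\sum_{i=1}^q\lfloor m\lambda_i\rfloor D_i$$
has a non-zero section $s$ with $h(s)\leq Cm^2$.
\end{thm}

If $X$ has dimension $d$ and $D$ has numerical dimension $\nu$, a direct application of Siegel's lemma gives $h(s)\leq Cm^{d+1-\nu}$. To reach the exponent $2$ we construct $s$ on a subvariety of dimension $\nu+1$ and extend it to $X$ while controlling its height. The extension exists because of the following vanishing theorem.

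\begin{thm}\label{vanishing}
Let $X$ be a smooth projective variety of dimension $d$ in characteristic zero and $D$ be a nef $\mathbb{R}$-divisor of numerical dimension at most $d-2$. If $L$ is a line bundle such that $D-L$ is ample then $H^0(X,L)=H^1(X,L)=0$.
\end{thm}

The threshold in $(\star)$, the square root in Theorem \ref{orbit} and the exponent in Theorem \ref{small} are all optimal. We do not describe the zero set of $\hh$, a further problem raised in \cite{KS2}.

The paper is organized as follows. Section 2 fixes notation and recalls the results that we use. We prove Theorem \ref{vanishing} in Section 3 and Theorem \ref{small} in Section 4. Theorems \ref{main} and \ref{orbit} are proved in Section 5. The last section contains the examples which show optimality.

\section{Preliminaries}

\subsection{Nef divisors}
We write line bundles additively. Let $X$ be a projective variety of dimension $d$, $H$ be ample and $D$ be a nef $\mathbb{R}$-Cartier divisor. The \emph{numerical dimension} of $D$ is the largest integer $\nu$ with $D^\nu\cdot H^{d-\nu}>0$. It is unchanged by restriction to a member of $|kH|$, provided that $\nu\leq d-1$.

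\begin{lem}\label{nosection}
If $\nu<d$ and $L$ is a line bundle such that $D-L$ is ample then $H^0(X,L)=0$.
\end{lem}
\begin{proof}
We have $L\cdot D^\nu\cdot H^{d-\nu-1}=-(D-L)\cdot D^\nu\cdot H^{d-\nu-1}<0$.
\end{proof}

\subsection{Heights and metrics}
Let $K$ be a number field. For a place $v$, the absolute value $|\cdot|_v$ extends the usual one on $\mathbb{Q}$, and $\mathbb{C}_v$ is the completed algebraic closure of $K_v$. Sums $\sum_v$ carry the weights $[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$. The symbol $C_v$ denotes a family of constants $\geq1$, equal to $1$ for all but finitely many $v$, which may change from line to line. For $k\geq1$ we write
$$\alpha_v\ll_k\alpha_v'\quad\text{if}\quad\alpha_v\leq C_v^k\,\alpha_v'\ \text{ for all } v,$$
where $C_v$ depends only on the fixed data. We write $\asymp_k$ if both inequalities hold.

For a polynomial $p$, or a vector of polynomials, $|p|_v$ is the largest absolute value of a coefficient. By the product formula, $\sum_v\log|p|_v\geq0$ if $p\neq0$. The lemmas of Gauss and Gelfond \cite[\S1.6]{BG} give, in a fixed number of variables,
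\begin{equation}\label{gelfond}
|p_1\cdots p_l|_v\asymp_k|p_1|_v\cdots|p_l|_v\qquad\text{if}\quad\deg(p_1\cdots p_l)\leq k.
\end{equation}
If $v$ is archimedean and $\deg p\leq k$, then $|p|_v$ and the supremum of $p$ on the unit torus agree up to a factor $C_v^k$. We use Siegel's lemma in the following form.

\begin{thm}[\cite{BV}, {\cite[\S2.9]{BG}}]\label{siegel}
Let $M\neq0$ be a matrix over $K$ with $n$ columns whose kernel has dimension $N\geq1$. Then the kernel contains a vector $\xi\neq0$ with
$$\sum_v\log|\xi|_v\leq\frac nN\Big(\sum_v\log|M|_v+\log n\Big)+c_K,$$
where $c_K$ depends only on $K$.
\end{thm}

Let $X$ be a geometrically integral projective variety over $K$. A line bundle generated by sections $t_1,\dots,t_l$ carries the metrics $\|s\|_v:=\min_j|s/t_j|_v$. A \emph{standard metric} on a line bundle $L$ is obtained by writing $L$ as a difference of two such bundles. Two standard metrics on $L$ differ by a factor at most $C_v$. Integer combinations of metrized line bundles always carry the induced metrics. For $P\in X(K)$ and $0\neq s\in H^0(X,L)$ we set
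$$h_L(P):=-\sum_v\log\|\kappa\|_v,\qquad h(s):=\sum_v\log\sup_{X(\mathbb{C}_v)}\|s\|_v,$$
where $\kappa$ is any non-zero element of the fiber of $L$ at $P$. The function $h_L$ is a Weil height for $L$.

Let $\dist_v$ be the chordal distance on $X(\mathbb{C}_v)$ given by a projective embedding. By the functoriality of arithmetic distance functions \cite{Si}, a morphism $g$ of projective varieties over $K$ satisfies
\begin{equation}\label{lip}
\dist_v(g(x),g(y))\leq C_v\dist_v(x,y).
\end{equation}

\subsection{Divisorial valuations}
A discrete valuation is \emph{divisorial} over a local domain $(\mathcal{R},\mathfrak{n})$ if it is centered at $\mathfrak{n}$ and its residue field has transcendence degree $\dim\mathcal{R}-1$ over $\mathcal{R}/\mathfrak{n}$. We need Rees's version of Izumi's theorem.

\begin{thm}[\cite{Re, HS}]\label{izumi}
Let $w$ and $w'$ be divisorial valuations over an excellent normal local domain $\mathcal{R}$. There is $C>0$ such that $w(b)\leq Cw'(b)$ for every $b\in\mathcal{R}$.
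\end{thm}

\subsection{Local degrees}
Let $g$ be a finite surjective morphism between normal complex varieties and $\deg_xg$ be its local degree at $x$. Local degrees are multiplicative under composition. They are at most $\deg g$, and they equal $1$ outside a proper Zariski closed set. The next lemma is a special case of the estimates of Favre \cite{Fa} and Kiselman \cite{Ki} for Lelong numbers.

\begin{lem}\label{order}
If $x$ and $g(x)$ are smooth points and $\varphi$ is holomorphic near $g(x)$ then $\ord_x(\varphi\circ g)\leq\deg_xg\cdot\ord_{g(x)}\varphi$.
\end{lem}
\begin{proof}
Use coordinates centered at $x$ and $g(x)$, and put $l=\deg_xg$. The components of $g$ generate an ideal of colength $l$, so $|z|^l\leq C|g(z)|$. Since $g$ is open, $|\varphi(g(z))|\leq C|z|^a$ implies $|\varphi(w)|\leq C'|w|^{a/l}$.
\end{proof}

\begin{thm}[\cite{BGT}; see also \cite{Gi}]\label{density}
Let $f$ be a continuous self-map of a Noetherian space, $P$ be a point and $Z$ be a closed subset. Then $\{n:f^n(P)\in Z\}$ is the union of finitely many infinite arithmetic progressions and a set of density zero.
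\end{thm}

\begin{cor}\label{subexp}
Let $f$ be a finite surjective endomorphism of a normal complex projective variety. If the orbit of $P$ is Zariski dense then $\log\deg_Pf^n=o(n)$.
\end{cor}
\begin{proof}
Let $Z$ be a proper closed set outside which $\deg_xf=1$. If the orbit visited $Z$ along an infinite progression of step $l$, then all but finitely many of its points would lie in $Z\cup f(Z)\cup\dots\cup f^{l-1}(Z)$. This is impossible, so the visits have density zero. It remains to use $\deg_Pf^n=\prod_{j<n}\deg_{f^j(P)}f$.
\end{proof}

\section{A Vanishing Theorem}

In the situation of Theorem \ref{vanishing}, the line bundle $-L$ need not be pseudo-effective. Nevertheless, it behaves like an ample class with respect to a polarization close to $D$.

\begin{lem}\label{polar}
Let $X$, $D$ and $L$ be as in Theorem \ref{vanishing} and $M:=-L$. There is an ample divisor $H$ such that $M^2\cdot H^{d-2}>0$ and $M\cdot E\cdot H^{d-2}>0$ for every non-zero pseudo-effective class $E$.
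\end{lem}
\begin{proof}
Write $M=A-D$ with $A$ ample, and put $D_\epsilon:=D+\epsilon A$ with $\epsilon=1/(4d)$. Let $E$ be pseudo-effective and $c_j:=E\cdot D^j\cdot A^{d-1-j}\geq0$. Since $kA-E$ is ample for large $k$ and $A\cdot D^{d-1}=0$, we have $c_{d-1}=0$. As $\binom{d-1}{j}\leq(d-1)\binom{d-2}{j}$ for $j\leq d-2$, we obtain
$$E\cdot D\cdot D_\epsilon^{d-2}\leq E\cdot D_\epsilon^{d-1}=\sum_{j=0}^{d-2}\binom{d-1}{j}\epsilon^{d-1-j}c_j\leq\frac14\,E\cdot A\cdot D_\epsilon^{d-2}.$$
Hence $M\cdot E\cdot D_\epsilon^{d-2}>0$ if $E\not\equiv0$. Taking $E=A$ we also get
$$M^2\cdot D_\epsilon^{d-2}\geq(A^2-2A\cdot D)\cdot D_\epsilon^{d-2}>0.$$
The pseudo-effective cone has a compact base. Therefore these strict inequalities persist when $D_\epsilon$ is replaced by a nearby rational ample class.
\end{proof}

The rest of the proof is Mumford's deduction of the Kodaira--Ramanujam theorem from Bogomolov's inequality (see \cite{La}).

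\begin{proof}[Proof of Theorem \ref{vanishing}]
We may assume that the ground field is algebraically closed. The vanishing of $H^0$ is Lemma \ref{nosection}. Let $M$ and $H$ be as in Lemma \ref{polar}. By the Hodge index theorem, the form $(\alpha,\alpha'):=\alpha\cdot\alpha'\cdot H^{d-2}$ on $N^1(X)_{\mathbb{R}}$ is Lorentzian. Suppose that there is a non-split extension
$$0\to\mathcal{O}_X\to V\to M\to0.$$
Then $(c_1(V)^2-4c_2(V))\cdot H^{d-2}=(M,M)>0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, $V$ is not $H$-semistable. So it has a saturated invertible subsheaf $F$ with $(2F-M,H)>0$.

Since $(M,H)>0$ we have $(F,H)>0$, and the map $F\to M$ is therefore non-zero. Thus $F=M-E$ with $E$ effective, and $E\neq0$ because the extension does not split. The class $c_2(V)=0$ is the sum of $F\cdot E$ and an effective cycle. Hence $0<(M,E)\leq(E,E)$, and
$$(M,M)(M,E)\leq(M,M)(E,E)\leq(M,E)^2.$$
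It follows that $G:=2F-M=M-2E$ satisfies $(G,M)<0$. On the other hand $(G,G)\geq(M,M)>0$ and $(G,H)>0$. So $G$ and $M$ lie in the same component of the positive cone, which forces $(G,M)>0$. This is a contradiction.
\end{proof}

\section{Sections of Small Height}

\subsection{Norms on a section ring}
Let $X$ be a smooth, geometrically integral projective variety of dimension $d\geq1$ over $K$. Let $H$ be ample and $x_0,\dots,x_d\in H^0(X,H)$ have no common zero. They define a finite morphism $\pi:X\to\mathbb{P}^d$, whose degree we denote by $r$. The normal domain $R:=\bigoplus_kH^0(X,kH)$ is finite over $S:=K[x_0,\dots,x_d]$. Let $\Nm:R\to S$ be the norm. For homogeneous $b\in R$ we set
$$[b]_v:=|\Nm b|_v^{1/r}.$$
By \eqref{gelfond}, this is multiplicative up to $\asymp_k$ in degrees at most $k$. A linear change of the coordinates $x_i$ changes it only up to $\asymp_k$.

\begin{defn}
A \emph{frame} for $X$ is a graded $S$-subalgebra $B\subset R$ which is free of rank $r$, together with a homogeneous basis $y_1,\dots,y_r$. For $b=\sum p_iy_i\in B$ we set $|b|_v:=\max_i|p_i|_v$.
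\end{defn}

Frames exist: one may take $S[y]$, where $y$ is a homogeneous primitive element. Given a frame, we fix a non-zero form $\Delta\in S$ of degree $k_0\geq1$ such that $\Delta R\subset B$.

\begin{lem}\label{norms}
Let $b\in R$ be homogeneous of degree at most $k$.
\begin{itemize}
\item[(1)] If $b\in B$ then $|b|_v\asymp_k[b]_v$.
\item[(2)] For a standard metric on $H$ we have $\sup_{X(\mathbb{C}_v)}\|b\|_v\ll_k[b]_v$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We may assume that $b\neq0$ and $\deg b=k$. The norm $\Nm b$ is a fixed homogeneous polynomial of degree $r$ in the coordinates $p_i$, with coefficients in $S$. This gives $[b]_v\ll_k|b|_v$. For the converse we distinguish three cases.

The ring $B$ is geometrically integral. So for all but finitely many $v$ its structure constants are $v$-integral and its reduction is a domain. For such $v$ we have $[b]_v=|b|_v$.

Let $v$ be any other finite place, with valuation ring $\mathcal{O}_v\subset K$ and uniformizer $\varpi$. Let $w_1,\dots,w_l$ be the extensions to $\Frac R$ of the Gauss valuation of $\Frac S$, normalized by $w_i(\varpi)=1$. Since the field extension is separable, the norms $|\cdot|_v$ and $\max_i|\varpi|_v^{w_i(\cdot)}$ are equivalent. Moreover, $[b]_v$ is a weighted geometric mean of the numbers $|\varpi|_v^{w_i(b)}$. Hence it suffices to prove that $w_i(b)-w_j(b)\leq Ck$ for all $i,j$.

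Multiplying $b$ by a power of $\varpi$, we may assume that $0\leq\min_jw_j(b)<1$. Then $b$ lies in the integral closure $\mathcal{R}$ of $\mathcal{O}_v[x_0,\dots,x_d]$ in $R$. This is a graded, excellent normal domain with $\mathcal{R}_0=\mathcal{O}_v$. It has only one prime $\mathfrak{n}$ over $(\varpi,x_0,\dots,x_d)$. Let $w_i'$ be the composition of $w_i$ with the automorphism of $R$ which multiplies $R_j$ by $\varpi^j$. It extends the order valuation at $(\varpi,x_0,\dots,x_d)$, so it is divisorial over $\mathcal{R}_{\mathfrak{n}}$. Theorem \ref{izumi} now gives
$$k+w_i(b)=w_i'(b)\leq C\min_jw_j'(b)\leq C(k+1).$$

Finally, let $v$ be archimedean and give $H$ the pull-back of the Fubini--Study metric. The function $\frac1k\log\|b\|$ is $\pi^*\omega_{FS}$-plurisubharmonic on the connected manifold $X(\mathbb{C})$. Such functions, normalized by their supremum, form a bounded set in $L^1$ (see \cite{GZ}). Therefore
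$$\log\sup\|b\|\leq\frac1r\int_{\mathbb{P}^d}\log\|\Nm b\|\,\omega_{FS}^d+Ck\leq\log[b]_v+C'k.$$
Consequently, the traces $\operatorname{Tr}(by_j)\in S$ have coefficients at most $C_v^k[b]_v$. The product of $p_i$ with the discriminant of the basis is a fixed $S$-linear combination of these traces. We conclude by \eqref{gelfond}.

(2) Let $Z^r+\sum a_jZ^{r-j}$ be the characteristic polynomial of $b$ over $S$. Each $\Delta^ja_j$ is a fixed homogeneous polynomial of degree $j$ in the coordinates of $\Delta b$. So $|a_j|_v\ll_k[b]_v^j$ by (1) and \eqref{gelfond}. The assertion follows from the usual bound for the roots of a polynomial.
\end{proof}

\subsection{Linear algebra on a family of slices}
Fix an integer $\nu$ with $0\leq\nu\leq d-2$ and put $T:=K[t_{\nu+2},\dots,t_d]$. Using the substitution $x_i=t_ix_0$ for $i\geq\nu+2$, we define
$$\widetilde B:=B\otimes_ST[x_0,\dots,x_{\nu+1}],$$
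where the $t_i$ have degree zero. This ring describes a family of linear sections of $X$ of dimension $\nu+1$. The $T$-module $\widetilde B_l$ is free of rank $O((l+1)^{\nu+1})$, with a basis consisting of products of the $y_i$ with monomials. We use this basis to define $|\cdot|_v$ on $\widetilde B_l$ and on its exterior powers. The map $B_l\to\widetilde B_l$ preserves $|\cdot|_v$.

In this subsection $m\geq1$ is a parameter, and
$$\ll\ \text{ and }\ \asymp\ \text{ without a subscript mean }\ \ll_{m^{\nu+2}}\ \text{ and }\ \asymp_{m^{\nu+2}}.$$
We call an element of a free $T$-module \emph{moderate} if its coordinates have degree $O(m^{\nu+2})$ in $t$. We will repeatedly use the following consequence of the triangle inequality. Suppose that a matrix over $T$ has $O(m^{\nu+1})$ rows and columns, and that its entries have degree $O(m)$ and norm $\ll_m\alpha_v$. Then its $N\times N$ minors are moderate and have norm $\ll\alpha_v^N$, and there are at most $2^{O(m^{\nu+1})}$ of them.

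For homogeneous $b\in B$ and $\omega\in\bigwedge^N\widetilde B_l$, we denote by $b\cdot\omega$ the image of $\omega$ under the $N$-th exterior power of multiplication by $b$.

\begin{lem}\label{wedge}
If $l$ and $\deg b$ are $O(m)$ and $\omega$ is moderate then $|b\cdot\omega|_v\asymp|b|_v^N|\omega|_v$.
\end{lem}
\begin{proof}
The upper bound follows from the remark on minors. For the lower bound let $b\neq0$, $p:=\Nm b$ and $b^*:=p/b$. Then $b^*\in B$ by the Cayley--Hamilton theorem. By Lemma \ref{norms}, $|p|_v\asymp_m|b|_v^r$ and $|b^*|_v\asymp_m|b|_v^{r-1}$. Applying the upper bound to $b^*\cdot(b\cdot\omega)=p\cdot\omega$, we see that it suffices to prove the lower bound for $p\in S$.

If $v$ is finite, we may assume that $|p|_v=|\omega|_v=1$. Modulo $v$, multiplication by $p$ is an injective map of free modules over a domain, and so is its exterior power. Thus $|p\cdot\omega|_v=1$.

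If $v$ is archimedean, we specialize $t$ to a point of the unit torus. By \eqref{gelfond}, all singular values of multiplication by $p(t)$ are at least $C_v^{-m}|p(t)|$. Hence
$$|p(t)|^N|\omega(t)|\ll|(p\cdot\omega)(t)|\ll|p\cdot\omega|_v.$$
Choose coordinates $p_*,\omega_*\in T$ of $p$ and $\omega$ with maximal norm. Taking the supremum over the torus gives $|p_*^N\omega_*|_v\ll|p\cdot\omega|_v$, and we apply \eqref{gelfond} once more.
\end{proof}

\begin{lem}\label{cramer}
Let $\Psi:T^n\to T^{n'}$ be injective, where $n$ and $n'$ are $O(m^{\nu+1})$. Assume that its entries have degree $O(m)$ and norm $\ll_m1$. Then there is a non-zero $\gamma\in T$ with $|\gamma|_v\ll1$ such that
$$|\gamma|_v\,|\xi|_v\ll\big|({\textstyle\bigwedge^N}\Psi)\xi\big|_v$$
for every moderate $\xi\in\bigwedge^NT^n$.
\end{lem}
\begin{proof}
Choose an $n\times n$ submatrix $\Psi_0$ with $\gamma:=\det\Psi_0\neq0$. By Laplace expansion, $\gamma\xi$ is the image of $(\bigwedge^N\Psi_0)\xi$ under a matrix of signed minors of $\Psi_0$. The coordinates of $(\bigwedge^N\Psi_0)\xi$ are among those of $(\bigwedge^N\Psi)\xi$. The assertion follows from the remark on minors and \eqref{gelfond}.
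\end{proof}

\subsection{Extension of sections with control of the height}
We keep $X$, $H$ and $\pi$ as above. Let $D_0,\dots,D_q$ be line bundles, and assume that $D=\sum_{i\geq1}\lambda_iD_i$ is nef of numerical dimension $\nu$, where $\lambda_i>0$. For $m\geq1$ we put
$$a_0:=1,\quad a_i:=\lfloor m\lambda_i\rfloor\ \ (i\geq1),\quad k:=\sum_{i=0}^qa_i=O(m),\quad L_m:=\sum_{i=0}^qa_iD_i.$$
We make the following assumptions.
\begin{itemize}
\item[(H1)] $H+mD-L_m$ is ample for every $m$.
\item[(H2)] There is $c>0$ such that $h^0(X,L_m)\geq cm^\nu$ for every $m$.
\item[(H3)] We are given non-zero sections $\sigma_{i,0},\sigma_{i,1}$ of $H-D_i$ and $\tau_i$ of $H+D_i$. The divisors of $\prod_i\sigma_{i,0}$ and $\prod_i\sigma_{i,1}$ have no common component.
\end{itemize}
We set $\sigma_j:=\prod_i\sigma_{i,j}^{a_i}\in H^0(X,kH-L_m)$.

\begin{prop}\label{key}
There is $C>0$ such that every $L_m$ has a non-zero section $s$ with $\sum_v\log[\sigma_0s]_v\leq Cm^2$.
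\end{prop}
\begin{proof}
Fix a frame $B$ and a form $\Delta$ as above, and put
$$c_j:=\Delta\prod_i(\sigma_{i,j}\tau_i)^{a_i}\in B\qquad(j=0,1).$$
These are products of $O(m)$ elements from a fixed finite subset of $R$. Hence $|c_j|_v\asymp_m[c_j]_v\asymp_m1$. By (H3) and the normality of $X$, the map $s\mapsto(\sigma_0s,\sigma_1s)$ identifies $H^0(X,L_m)$ with the space of solutions of
\begin{equation}\label{system}
c_1z_0=c_0z_1,\qquad z_0,z_1\in R_k.
\end{equation}
We argue by induction on $d$.

\smallskip
\emph{Step 1: the case $d\leq\nu+1$.} Fix homogeneous generators of the $S$-module $R$, and choose a basis of $R_k$ among their products with monomials. We multiply \eqref{system} by $\Delta$ and expand it in the frame. This gives a linear system with $O(m^d)$ unknowns whose coefficients are $\ll_m1$. By (H2) and Theorem \ref{siegel}, it has a non-zero solution of height $O(m^{d+1-\nu})=O(m^2)$. We conclude by Lemma \ref{norms}.

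\smallskip
\emph{Step 2: restriction to a hypersurface.} Now let $d\geq\nu+2$. We make a general linear change of the coordinates $x_i$ and choose a general form $g\in S$ of degree $2k_0+2$, scaled to be monic in $x_d$. By Bertini's theorem, the subschemes
$$Y:=\{g=0\},\qquad X_j:=\{x_{j+1}=\dots=x_d=0\}\quad(\nu+1\leq j\leq d)$$
of $X$ are smooth and geometrically integral. On each of them $\Delta$ is non-zero, (H1) and (H3) hold, and $D$ has numerical dimension $\nu$. We put $W:=X_{\nu+1}$.

The ring $B/gB$ is free over the domain $S/gS$. Its map to the section ring of $Y$ becomes an isomorphism after inverting $\Delta$, so this map is injective. Thus $B/gB$ is a frame for $Y$ with respect to $x_0,\dots,x_{d-1}$, with basis $y_ix_d^a$ for $a<\deg g$. In the same way,
$$\widetilde B/(t_{\nu+2},\dots,t_d)=B/(x_{\nu+2},\dots,x_d)$$
embeds in the section ring of $W$.

By (H1) and Theorem \ref{vanishing}, applied to $mD$ and $L_m-Y$, the restriction $H^0(X,L_m)\to H^0(Y,L_m)$ is bijective. In particular (H2) holds on $Y$. By induction there is a non-zero $s\in H^0(X,L_m)$ such that the numbers $\mu_v:=[\sigma_0s|_Y]_v$, computed on $Y$, satisfy
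\begin{equation}\label{induct}
\sum_v\log\mu_v\leq Cm^2.
\end{equation}

Let $b_j:=\Delta\sigma_js\in B$, so that $c_1b_0=c_0b_1$. Euclidean division of the coordinates of $b_j$ with respect to $x_d$ gives
$$b_j=gb_j'+\rho_j.$$
By Lemma \ref{norms} on $Y$ we have $|\rho_j|_v\asymp_m[b_j|_Y]_v\asymp_m\mu_v$. The element $\eta:=c_1b_0'-c_0b_1'$ satisfies $g\eta=c_0\rho_1-c_1\rho_0$. Therefore
\begin{equation}\label{eta}
|\eta|_v\ll_m\mu_v.
\end{equation}

\smallskip
\emph{Step 3: the size of the quotient.} We claim that there are numbers $\kappa_v\geq1$ with
\begin{equation}\label{claim}
|b_0'|_v\leq\kappa_v\mu_v\qquad\text{and}\qquad\sum_v\log\kappa_v\leq Cm^2.
\end{equation}
The idea is that where $|b_0'|_v$ is much larger than $\mu_v$, the pair $(b_0',b_1')$ nearly defines a section of a line bundle which has none. Multiplying it by the sections of $L_m$ produces many such pairs, and they force a determinant on the slices to be small.

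We may assume that $b_0'\neq0$. Consider the $T$-linear map
$$\Psi(z_0,z_1):=c_1^2z_0-c_0^2z_1\qquad\text{on}\quad\widetilde B_{2k-2}\oplus\widetilde B_{2k-2}.$$
Let $(z_0,z_1)$ be in the kernel of its specialization at $t=0$. Then $\sigma_1^2z_0=\sigma_0^2z_1$ on $W$, so by (H3) the quotient $z_0/\sigma_0^2$ is a section of $2(L_m-H)|_W$. This section vanishes by (H1) and Lemma \ref{nosection}, because $\dim W=\nu+1$. Hence $\Psi$ is injective. Let $\gamma$ be given by Lemma \ref{cramer}.

Let $N:=\lceil cm^\nu\rceil$ and choose linearly independent $u_1,\dots,u_N\in H^0(X,L_m)$. Their restrictions to $W$ are still independent, since $H^0(X_j,L_m-H)=0$ for every $j$ by Lemma \ref{nosection}. We put $u_{i,j}:=\Delta\sigma_ju_i$ and
$$\omega:=u_{1,0}\wedge\dots\wedge u_{N,0},\qquad \xi:=\bigwedge_{i=1}^N\,(b_0'u_{i,0},\,b_1'u_{i,1}).$$
These are moderate elements of $\bigwedge^N\widetilde B_{k+k_0}$ and $\bigwedge^N(\widetilde B_{2k-2}\oplus\widetilde B_{2k-2})$ respectively. We have $\omega\neq0$, because its specialization at $t=0$ is non-zero. The first projection maps $\xi$ to $b_0'\cdot\omega$. Since $c_0u_{i,1}=c_1u_{i,0}$, we also have
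$$\Psi(b_0'u_{i,0},\,b_1'u_{i,1})=c_1\eta\,u_{i,0},$$
and so $(\bigwedge^N\Psi)\xi=(c_1\eta)\cdot\omega$. Lemmas \ref{wedge} and \ref{cramer} together with \eqref{eta} give
$$|\gamma|_v|b_0'|_v^N|\omega|_v\ll|\gamma|_v|b_0'\cdot\omega|_v\leq|\gamma|_v|\xi|_v\ll|(c_1\eta)\cdot\omega|_v\ll\mu_v^N|\omega|_v.$$
Thus $|b_0'|_v\leq\kappa_v\mu_v$ with
$$\kappa_v:=\big(C_v^{\,m^{\nu+2}}/|\gamma|_v\big)^{1/N}.$$
Since $|\gamma|_v\ll1$, we may enlarge $C_v$ so that $\kappa_v\geq1$. Since $\sum_v\log|\gamma|_v\geq0$, we have $\sum_v\log\kappa_v\leq Cm^{\nu+2}/N$. This proves \eqref{claim}.

\smallskip
Finally, $[\sigma_0s]_v\ll_m|b_0|_v\ll_m\max(|b_0'|_v,|\rho_0|_v)\ll_m\kappa_v\mu_v$. The proposition follows from \eqref{induct} and \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $d=\dim X\geq1$. Suppose first that $X$ is smooth, and let $H_0$ be very ample. The classes $mD-\sum\lfloor m\lambda_i\rfloor D_i$ stay in a bounded set. So we can choose an ample $A=D_0$ such that $L_m-K_X-dH_0$ is ample for every $m$. By Kodaira vanishing, $H^i(X,L_m-jH_0)=0$ for $i>0$ and $0\leq j\leq d$. Hence $L_m$ is globally generated. Moreover, if $Z$ is a smooth $\nu$-dimensional complete intersection of members of $|H_0|$, the Koszul complex shows that
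$$h^0(X,L_m)\geq h^0(Z,L_m)=\chi(Z,L_m)=\frac{D^\nu\cdot Z}{\nu!}\,m^\nu+O(m^{\nu-1}).$$
This gives (H2).

Next we choose $H$ such that (H1) holds and $H$ and all $H\pm D_i$ are very ample, and we take general $x_0,\dots,x_d\in H^0(X,H)$. We also take non-zero sections $\tau_i$ of $H+D_i$ and general sections $\sigma_{i,j}$ of $H-D_i$ for $0\leq j\leq d$. Then (H3) holds, and the $d+1$ sections $\prod_i\sigma_{i,j}$ have no common zero. By the Nullstellensatz, the sections $\sigma_j=\prod_i\sigma_{i,j}^{a_i}$ satisfy $1\ll_m\max_j\|\sigma_j(x)\|_v$, uniformly in $x\in X(\mathbb{C}_v)$.

Let $s$ be given by Proposition \ref{key}, and define $c_j$ for $0\leq j\leq d$ as in its proof. From $c_0\sigma_js=c_j\sigma_0s$ we get $[\sigma_js]_v\asymp_m[\sigma_0s]_v$. By Lemma \ref{norms}\,(2),
$$\sup\|s\|_v\ll_m\max_j\,\sup\|\sigma_js\|_v\ll_m[\sigma_0s]_v.$$
Therefore $h(s)\leq Cm^2$.

If $X$ is only normal, let $\phi:X'\to X$ be a resolution and $A'$ be the line bundle obtained above for $\phi^*D$. Choose $A$ ample on $X$ such that $\phi^*A-A'$ has a non-zero section. Multiplication by this fixed section increases heights by a bounded amount, and the resulting sections of $\phi^*L_m$ descend to $X$.
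\end{proof}

\section{Canonical Heights}

A section of small height bounds $h_{L_m}$ from below at the points where it does not vanish. It may well vanish at $f^n(P)$, and differentiating it there would cost a multiple of $h_X(f^n(P))$ for each derivative. We avoid this loss by pulling the section back and differentiating at the initial point $P$.

\begin{prop}\label{liouville}
Let $X$ be a normal, geometrically integral projective variety over $K$, $f$ be a finite surjective endomorphism of $X$, and $P\in X(K)$ be a smooth point. For every nef $\mathbb{R}$-Cartier divisor $D$ there is $C>0$ such that
$$h_D(f^n(P))\geq-C\sqrt{h_X(f^n(P))}-C(n+1)\deg_Pf^n\qquad\text{for all } n\geq0.$$
\end{prop}
\begin{proof}
Write $D=\sum\lambda_iD_i$ with $\lambda_i>0$, and let $A=D_0$, $L_m$ and $s$ be as in Theorem \ref{small}. We put $P_n:=f^n(P)$ and $\ell:=\ord_P(f^n)^*s$. All constants below are independent of $m$ and $n$.

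We first bound $\ell$. Fix a finite morphism $\pi:X\to\mathbb{P}^d$, where $d=\dim X$, such that every $\pi^*\mathcal{O}(1)-D_i$ has a non-zero section. Then $s$ divides a non-zero section $b$ of $\pi^*\mathcal{O}(k)$ with $k=O(m)$. In turn, $b$ divides the pull-back of $\Nm b$, which is a form of degree $O(m)$. Lemma \ref{order}, applied to $\pi\circ f^n$, gives
\begin{equation}\label{ell}
\ell\leq Cm\deg_Pf^n.
\end{equation}

Fix local parameters $z=(z_1,\dots,z_d)$ at $P$ defined over $K$. The initial form of $(f^n)^*s$ is a non-zero form of degree $\ell$ in $z$, with coefficients in the fiber of $L_m$ at $P_n$. Let $\kappa$ be a non-zero coefficient. We estimate it at each place $v$.

By the inverse function theorem, $z$ has an analytic inverse $\psi$ on the polydisc $|z|_v<C_v^{-1}$, and $\dist_v(\psi(z),P)\leq C_v|z|_v$. Here $C_v=1$ for almost all $v$, since $z$ is \'etale at $P$ on a model. By \eqref{lip},
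$$\dist_v(f^n(\psi(z)),P_n)\leq C_v^{n+1}|z|_v.$$
Each $D_i$ is a difference of two line bundles with given generating sections. In each of the two sets we choose a section of norm $1$ at $P_n$. By \eqref{lip}, their quotient generates $D_i$ on the ball $\dist_v(\cdot,P_n)<C_v^{-1}$, and its norm there lies between $C_v^{-1}$ and $C_v$. We obtain a generator $\zeta$ of $L_m$ on this ball with $\|\zeta\|_v\asymp_m1$.

The function $(s/\zeta)\circ f^n\circ\psi$ is therefore analytic on an open polydisc of radius $C_v^{-(n+1)}$, where it is bounded by $C_v^m\sup\|s\|_v$. Cauchy's inequality yields
$$\|\kappa\|_v\leq C_v^{\,m+(n+1)\ell}\sup\|s\|_v.$$
Summing the logarithms over $v$ and using \eqref{ell}, we get
$$h_{L_m}(P_n)\geq-Cm^2-Cm(n+1)\deg_Pf^n.$$
On the other hand, $h_{L_m}\leq mh_D+Ch_X$ with $h_D=\sum\lambda_ih_{D_i}$. Hence
$$h_D(P_n)\geq-\frac Cm\,h_X(P_n)-Cm-C(n+1)\deg_Pf^n.$$
It remains to take $m=\big\lceil\sqrt{h_X(P_n)}\,\big\rceil$.
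\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
We use induction on the dimension of the closure of the orbit. There is nothing to prove if the orbit is finite. The closures of the sets $\{f^n(P):n\geq n_0\}$ stabilize, for large $n_0$, to a closed set $Z$ with $f(Z)=Z$. Thus $f$ permutes the irreducible components of $Z$, and an iterate $g=f^l$ maps each of them onto itself. It suffices to prove the theorem for $g$ and each of the points $Q=f^j(P)$ with $n_0\leq j<n_0+l$.

Let $Y$ be a component of $Z$ containing $Q$. If the $g$-orbit of $Q$ is not dense in $Y$, the induction hypothesis applies. Otherwise we lift $g|_Y$ and $Q$ to the normalization $Y'$ of $Y$. The lifted map is a surjective endomorphism of a projective variety, hence finite, and the lifted orbit is dense. Moving forward along this orbit, we may assume that its initial point is smooth. The pull-back of $D$ to $Y'$ is nef, and that of $h_X$ is an ample height. All these data are defined over a number field. The assertion now follows from Proposition \ref{liouville} and Corollary \ref{subexp}.
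\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\delta_f\geq1$, we can choose $\epsilon>0$ with $\delta_f+\epsilon<\beta^2$ and $e^\epsilon<\beta$. Let $H$ be the ample divisor defining $h_X$. For large $l$ the class $(\delta_f+\epsilon)^lH-(f^l)^*H$ is ample. This gives the well-known bound $h_X(f^n(P))\leq C(\delta_f+\epsilon)^n$. By Theorem \ref{orbit},
$$\frac1{\beta^n}h_D(f^n(P))\geq-C\Big(\frac{\sqrt{\delta_f+\epsilon}}{\beta}\Big)^n-C\Big(\frac{e^\epsilon}{\beta}\Big)^n,$$
and the right hand side tends to zero.
\end{proof}

\begin{rem}
If $f$ is an automorphism then all local degrees in the proof equal $1$. In this case $e^{\epsilon n}$ can be replaced by $n+1$ in Theorem \ref{orbit}.
\end{rem}

The combination of Siegel's lemma, a multiplicity bound and the product formula is the classical pattern of Diophantine approximation. With the direct bound $h(s)\leq Cm^{d+1-\nu}$, where $\nu<d$, it would treat a dense orbit only when
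$$\beta>\delta_f^{(d-\nu)/(d-\nu+1)}.$$
It is Proposition \ref{key} which allows us to cover the whole range $(\star)$. Heights of nef line bundles are also studied through their ample perturbations in the recent work of S.-W. Zhang \cite{Zh}, by variational methods.

\section{Examples}

Let $E$ be an elliptic curve over $\Qbar$ with origin $O$, and let $Q\in E(\Qbar)$ be a point of infinite order. We normalize the N\'eron--Tate pairing so that
$$h_{[O]}(x)=\tfrac12\langle x,x\rangle+O(1),\qquad h_{[Q]-[O]}(x)=-\langle x,Q\rangle+O(1).$$

\begin{example}
Let $X=E\times E$, $f(x,y)=(2x,4y)$ and
$$D=p_1^*[O]+p_2^*([Q]-[O]).$$
Then $D$ is nef and not numerically trivial, $f^*D\sim4D$ and $\delta_f=16$. The canonical height exists because the equivalence is linear. At $P=(O,Q)$ we have
$$h_D(f^n(P))=-4^n\langle Q,Q\rangle+O(1),\qquad h_X(f^n(P))=O(16^n).$$
So Theorem \ref{main} fails for $\beta=\sqrt{\delta_f}$, and the square root in Theorem \ref{orbit} cannot be replaced by a function of smaller order.
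\end{example}

\begin{example}
Let $X=E$, $D=[Q]-[O]$ and $L_m=A+mD$, where $A$ has degree $a>0$. Consider the infinitely many points $x$ such that $ax-mQ$ is torsion. At these points
$$h_{L_m}(x)=-\frac{m^2}{2a}\langle Q,Q\rangle+O(m).$$
A non-zero section $s$ of $L_m$ does not vanish at all of them, and $h(s)\geq-h_{L_m}(x)$ whenever $s(x)\neq0$. Hence the exponent $2$ in Theorem \ref{small} is optimal.
\end{example}

Finally, in Theorem \ref{main} one cannot replace nef by pseudo-effective. The following map is used in \cite[\S4]{Bay} to exhibit an invariant class for which the construction of a positive Green current fails.

\begin{example}
Let $X$ be the blow-up of $\mathbb{P}^2$ at $[1:0:0]$, $D$ be the exceptional curve, and $f$ be the lift of $[x_0:x_1:x_2]\mapsto[x_0^2:x_1^2:x_2^2]$. Then $f^*D=2D$ and $\delta_f=2$, so $(\star)$ holds. On $D\cong\mathbb{P}^1$ the map $f$ is the squaring map, and $D|_D$ has degree $-1$. Therefore the restriction of $\hh$ to $D$ is minus the usual Weil height.
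\end{example}

\begin{thebibliography}{BGT}

\bibitem[Bay]{Bay} T. Bayraktar, \emph{Green currents for meromorphic maps of compact K\"ahler manifolds}, J. Geom. Anal. 23 (2013).

\bibitem[BGT]{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).

\bibitem[B+]{Survey} R. Benedetto et al., \emph{Current trends and open problems in arithmetic dynamics}, Bull. Amer. Math. Soc. 56 (2019); arXiv:1806.04980.

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.

\bibitem[BV]{BV} E. Bombieri and J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. 73 (1983).

\bibitem[CS]{CS} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. 89 (1993).

\bibitem[Fa]{Fa} C. Favre, \emph{Note on pull-back and Lelong number of currents}, Bull. Soc. Math. France 127 (1999).

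\bibitem[Gi]{Gi} W. Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. 24 (2014).

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).

\bibitem[HS]{HS} R. H\"ubl and I. Swanson, \emph{Discrete valuations centered on local domains}, J. Pure Appl. Algebra 161 (2001).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ka]{Ka} S. Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. 130 (2008).

\bibitem[KS1]{KS1} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016); arXiv:1208.0815.

\bibitem[KS2]{KS2} S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1301.4964.

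\bibitem[Ki]{Ki} C. O. Kiselman, \emph{Ensembles de sous-niveau et images inverses des fonctions plurisousharmoniques}, Bull. Sci. Math. 124 (2000).

\bibitem[La]{La} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex Algebraic Geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

\bibitem[Lee]{Lee} C. G. Lee, \emph{The numerical equivalence relation for height functions and ampleness and nefness criteria for divisors}, arXiv:1010.3954.

\bibitem[Re]{Re} D. Rees, \emph{Izumi's theorem}, in Commutative Algebra (Berkeley, 1987), Springer, 1989.

\bibitem[Si]{Si} J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987).

\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Heights and energies of nef line bundles I, II, III}, arXiv:2612.39903, arXiv:2611.23739, arXiv:2611.31691.

\end{thebibliography}
\end{document}
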